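\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Phase ordering from an arbitrarily small bias]
{Phase ordering from an arbitrarily small bias in long-range Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

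\begin{abstract}
We consider the Glauber dynamics of an Ising ferromagnet without external field, started from independent spins that are positive with probability $p>1/2$. It is expected to converge to the plus phase however small the bias is, a question that goes back to Liggett. We prove this on $\Z^d$, in every dimension and at every positive temperature, for all summable pair interactions of order $O(|x|^{-d})$ whose tail varies slowly enough. Such interactions come arbitrarily close to the nearest-neighbor one, for which the question remains open. We also prove the corresponding statement for small-world networks with arbitrarily weak shortcuts of diverging degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical and mathematical context}

When a ferromagnet is cooled abruptly below its critical temperature, it breaks into domains of the two phases, which then coarsen \cite{Bray}. Suppose that the spins are initially independent and equal to $+1$ with probability $p>1/2$. The dynamics treats the two signs equally, so that the initial bias is the only thing that can select a phase. The expected answer is that the plus phase is selected for every $p>1/2$. A version of this question is Open Problem 7 in Chapter IV of Liggett's book \cite{Liggett}. We refer to \cite{GS} for its history and current status.

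On the complete graph, the problem reduces to a birth and death chain \cite{LLP}. On $\Z^d$, the known results ask for a minimal bias. At zero temperature, Fontes, Schonmann and Sidoravicius \cite{FSS} proved fixation for $p$ close to $1$, and Morris \cite{Morris} showed that the required bias vanishes as $d\to\infty$. At positive temperature, Gheissari and Sly \cite{GS} proved convergence to the plus phase on $\Z^2$ for $p$ larger than a constant $p_0<1$, at all subcritical temperatures. Trees are studied in \cite{CM}, and random regular graphs in \cite{GSS,LS,PS}. For Kac potentials, the mean-field limit \cite{DOPT} shows that a given bias is amplified, provided that the range is large in terms of this bias.

The difficulty lies in the order of the quantifiers. Once the model is fixed, a very small bias leaves the dynamics almost symmetric for a very long time. One has to show that thermal noise does not erase the bias during this period, while little is known about the geometry of the domains.

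This paper gives a class of interactions for which this can be done. To our knowledge, they are the first Ising ferromagnets on $\Z^d$ with a phase transition for which the threshold is shown to be exactly $1/2$. The result holds at every temperature, including the critical one, and the class is dense in $\ell^1$. It does not contain the nearest-neighbor interaction or the power laws. The condition on the tail involves a function obtained by compactness, and we give no rate of convergence.

The proof uses no description of the interfaces. It combines Holley's free energy method \cite{Holley} and the classification of translation-invariant Gibbs measures by Bodineau and Raoufi \cite{Bodineau,Raoufi} with the influence inequality of \cite{BKKKL}. This inequality is used in the spirit of Russo's approximate zero-one law \cite{Russo}; see \cite{vdB} for an earlier use of influences in the space-time diagram of a particle system.

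\subsection{Our model}

Each site $x\in\Z^d$ carries a spin $\sigma_t(x)\in\{-1,+1\}$. At rate one this spin is refreshed, and it takes the value $+1$ with probability
\begin{equation}\label{eq:rule}
\varphi\Big(\sum_{y}J(y-x)\sigma_{t-}(y)\Big),\qquad \varphi(u):=\frac{1+\tanh u}{2}.
\end{equation}
The couplings $J\geq0$ are summable and include the inverse temperature. We assume that the tail $\sum_{|x|>r}J(x)$ changes very slowly with $r$. A typical example is the nearest-neighbor interaction plus an arbitrarily small sum of Kac potentials with widely separated ranges. We also study a finite network, in which the distant couplings are carried by a random graph.

\subsection{Organisation of the paper}

Section \ref{S:model} contains the definitions. In Section \ref{S:lattice} we state a lower bound on the response to a weak field (Theorem \ref{thm:response}) and the main result (Theorem \ref{thm:main}). Section \ref{S:sw} deals with small-world networks. Examples are given in Section \ref{S:examples}, and the remaining cases are discussed in Section \ref{S:ext}. Sections \ref{S:proof_response} to \ref{S:proof_lln} contain the proofs. The known results on which they rely are stated in Appendix \ref{S:app}.

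\section{The Ising model and its dynamics}\label{S:model}

\subsection{Notation}

Fix $d\geq1$. We write $|x|$ for the supremum norm on $\Z^d$, $B_r=\{x:|x|\leq r\}$ and $\T_n=(\Z/n\Z)^d$. A configuration on $\T_n$ is identified with its periodic extension. We set $(w*\sigma)(x)=\sum_y w(y-x)\sigma(y)$ and
\[
\nabla_xF(\sigma)=F(\sigma^{x,+})-F(\sigma^{x,-}),
\]
where $\sigma^{x,\pm}$ is $\sigma$ with the spin at $x$ set to $\pm1$. The function $\sigma\mapsto\sigma(0)$ is denoted by $g$. Under the product measure $\nu_p$, each spin equals $+1$ with probability $p$. The function $\varphi$ is $\frac12$-Lipschitz and satisfies $\varphi'=2\varphi(1-\varphi)$.

\subsection{The model}

\begin{deff}\label{def:interaction}
An \emph{interaction} is an even summable function $J:\Z^d\to[0,\infty)$ that vanishes at $0$ and is positive at the vectors of the canonical basis. Its \emph{tail} is $T_J(r)=\sum_{|x|>r}J(x)$. For $\Lambda\geq1$, $\mathcal C_\Lambda$ is the set of interactions such that $\|J\|_1\leq\Lambda$ and $J(x)\leq\Lambda|x|^{-d}$ for $x\neq0$. On $\T_n$, we always replace $J$ by $J\ind_{\{|x|<n/2\}}$.
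\end{deff}

For $h\geq0$, let $\mu^+_{J,h}$ be the Gibbs measure with plus boundary condition for the Hamiltonian
\[
-\sum_{\{x,y\}}J(x-y)\sigma(x)\sigma(y)-h\sum_x\sigma(x).
\]
The magnetization, the spontaneous magnetization and the summed two-point function are
\[
M_J(h)=\mu^+_{J,h}[g],\qquad m^*(J)=M_J(0),\qquad \chi(J)=\sum_x\mu^+_{J,0}[\sigma(0)\sigma(x)]\in[1,\infty].
\]

\begin{deff}\label{def:dynamics}
Let $(\pi_x)$ be independent Poisson measures on $\mathbb R_+\times[0,1]$ with intensity $dt\,dz$, independent of the initial configuration. Let $a=(a_t(x))$ be bounded and predictable. In the \emph{dynamics with interaction $J$ and field $a$}, the spin at $x$ is updated at each atom $(t,z)$ of $\pi_x$. It is set to $+1$ if
\[
z\leq\varphi\big((J*\sigma_{t-})(x)+a_t(x)\big),
\]
and to $-1$ otherwise.
\end{deff}

We use this definition on $\T_n$ and on $\Z^d$, where the process is constructed by the usual Picard iteration. The case $a=0$ is \eqref{eq:rule}. Processes that we compare are always driven by the same Poisson measures. A field is called \emph{uniform} if it is deterministic, piecewise continuous in time and independent of $x$. The dynamics is then a Markov process \cite{Liggett}, with transition operators $P_{s,t}$. When the field is constant, we write $P_{t-s}$.

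\section{Phase ordering on the lattice}\label{S:lattice}

\subsection{Heuristics}

Let $m(t)=\E[\sigma_t(0)]$. Up to time $t$, the spins at distance more than $R=e^{t^2}$ from a site obey a law of large numbers. At time $s\leq t$, they act on this site as the field $T_J(R)m(s)$. The initial bias has thus produced an external field, which is weak but lasts as long as $m$ does not decay. If the response of the closer spins to this field exceeds $1/T_J(R)$, then $m$ cannot reach a new minimum at time $t$. We therefore need a lower bound on the response that holds for arbitrarily small fields, whatever the couplings at intermediate distances are.

\subsection{Response to a weak field}

\begin{deff}\label{def:reference}
Let $0\leq h_1\leq h_2$ and $t>0$. Run the dynamics on $\Z^d$ with interaction $J$ from $\nu_{\varphi(h_1)}$, with field $h_1$ on $[0,t/2]$ and $h_2$ on $(t/2,t]$. We denote by $\mathfrak m_J(t;h_1,h_2)$ the mean of $\sigma_t(0)$.
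\end{deff}

\begin{thm}\label{thm:response}
Let $J_0$ be an interaction of finite range, $\Lambda,A\geq1$ and $\eps\in(0,1)$. There exists $t_0=t_0(J_0,\Lambda,A,\eps)$ such that
\begin{equation}\label{eq:response}
\mathfrak m_J(t;h_1,h_2)\geq\min\big\{Ah_1,\ (1-\eps)M_{J_0}(h_2)\big\}
\end{equation}
for all $t\geq t_0$, all $0\leq h_1\leq h_2\leq\Lambda$, and all $J\in\mathcal C_\Lambda$ of finite range with $J\geq J_0$.
\end{thm}

The point is that $t_0$ depends neither on the fields nor on the range of $J$. Theorem \ref{thm:response} is proved in Section \ref{S:proof_thm_response}.

\subsection{Convergence to the plus phase}

Let $\Phi:\{2,3,\dots\}\to\mathbb N$ be nondecreasing, with $\Phi(r)\geq r^2$.

\begin{hyp}\label{hyp:slow}
The interaction $J$ has infinite range, $J(x)=O(|x|^{-d})$, and
\begin{equation}\label{eq:slow}
\frac{T_J(\Phi(r))}{T_J(r)}\xrightarrow[r\to\infty]{}1.
\end{equation}
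\end{hyp}

Whatever $\Phi$ is, these interactions are dense in $\ell^1$ among all interactions (see Section \ref{S:kac}). If $J$ satisfies Hypothesis \ref{hyp:slow}, so does $\beta J$ for every $\beta>0$. Hence the hypothesis puts no restriction on the temperature.

\begin{thm}\label{thm:main}
There exists a function $\Phi$ as above, depending only on $d$, with the following property. Let $J$ satisfy Hypothesis \ref{hyp:slow} and let $p>1/2$. Then the dynamics on $\Z^d$ with interaction $J$ and zero field, started from $\nu_p$, converges in law to $\mu^+_{J,0}$ as $t\to\infty$.
\end{thm}

Theorem \ref{thm:main} is proved in Section \ref{S:proof_main}.

\begin{remark}
By symmetry, the limit is the minus phase for $p<1/2$, and the magnetization stays equal to $0$ for $p=1/2$. The threshold is therefore exactly $1/2$ whenever $m^*(J)>0$.
\end{remark}

\section{Phase ordering on small-world networks}\label{S:sw}

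\subsection{Large population limit}

Let $J$ be an interaction of finite range, $\kappa>0$ and $p>1/2$. Put $N=n^d$, and let $D=D_n\leq N$ tend to infinity, at an arbitrary speed. As in \cite{NW}, we add random shortcuts to $\T_n$: the variables $\xi_{xy}=\xi_{yx}$, $x\neq y$, are independent Bernoulli variables with parameter $D/N$, and $\xi_{xx}=0$. Let $\sigma^{(n)}$ be the Glauber dynamics of this network started from $\nu_p$, that is, the dynamics with interaction $J$ and field
\[
a_t(x)=\frac\kappa D\sum_y\xi_{xy}\,\sigma^{(n)}_{t-}(y).
\]
The graph is independent of the initial spins and of the Poisson measures. Expectations include the graph.

\begin{prop}\label{prop:lln}
There is a unique continuous function $m:\mathbb R_+\to[0,1]$ such that the dynamics on $\Z^d$ with interaction $J$ and field $\kappa m(t)$, started from $\nu_p$, has magnetization $m(t)$ at every time $t$. Moreover, for all $t\geq0$,
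\[
\E\Big|\frac1N\sum_{x\in\T_n}\sigma^{(n)}_t(x)-m(t)\Big|\xrightarrow[n\to\infty]{}0.
\]
\end{prop}

Proposition \ref{prop:lln} is proved in Section \ref{S:proof_lln}.

\subsection{Large time behavior}

Let $m_+$ be the largest solution in $[0,1]$ of
\begin{equation}\label{eq:mplus}
m_+=M_J(\kappa m_+).
\end{equation}

\begin{thm}\label{thm:sw}
For every $J$ of finite range, $\kappa>0$ and $p>1/2$, we have $m(t)\to m_+$ as $t\to\infty$. Consequently,
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\E\Big|\frac1N\sum_{x\in\T_n}\sigma^{(n)}_t(x)-m_+\Big|=0.
\]
\end{thm}

Theorem \ref{thm:sw} is proved in Section \ref{S:proof_sw}.

\section{Applications}\label{S:examples}

\subsection{Example: sums of Kac potentials}\label{S:kac}

We superpose averages on widely separated scales, as Bramson and Kalikow \cite{BK} did for chains with infinite memory. Choose integers $L_1\geq2$ and $L_{k+1}\geq\Phi(L_k)$, and set
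\[
K(x)=\sum_{k\geq1}\frac1{k^2}\,\frac{\ind_{\{0<|x|\leq L_k\}}}{|B_{L_k}|-1}.
\]
Then $K(x)\leq\|K\|_1|x|^{-d}$. For $L_{k-1}\leq r<L_k$,
\[
\sum_{j\geq k}j^{-2}\geq T_K(r)\geq T_K(\Phi(r))\geq T_K(L_{k+1})\geq\Big(1-\frac{|B_{L_{k+1}}|}{|B_{L_{k+2}}|}\Big)\sum_{j\geq k+2}j^{-2},
\]
so that $K$ satisfies Hypothesis \ref{hyp:slow}. In particular, $T_K$ decays more slowly than any power. Adding an interaction with polynomial decay therefore preserves the hypothesis, and Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:kac}
Let $J_1$ be an interaction with $J_1(x)=O(|x|^{-d-s})$ for some $s>0$. For all $\kappa>0$, $\beta>0$ and $p>1/2$, the zero-field dynamics with interaction $\beta(J_1+\kappa K)$, started from $\nu_p$, converges in law to the plus phase.
\end{cor}

These models have two phases for large $\beta$ when $d\geq2$. This is also the case when $d=1$ and $J_1(x)=|x|^{-3/2}$, by \cite{Dyson}.

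\subsection{Example: nearest-neighbor networks with shortcuts}

Let $J$ be equal to $\beta$ between nearest neighbors and to $0$ otherwise. If $d\geq2$ and $\beta>\beta_c$, then $m_+\geq m^*(J)>0$, and $m_+\to m^*(J)$ as $\kappa\to0$. By Theorem \ref{thm:sw}, arbitrarily weak shortcuts are enough for every bias to order the network, in a time that does not depend on its size. On the ring, $M_J(h)=\sinh h\,(\sinh^2h+e^{-4\beta})^{-1/2}$, and every bias leads to a positive limit if and only if $\kappa e^{2\beta}>1$.

\section{Possible extensions}\label{S:ext}

By monotonicity, Theorem \ref{thm:main} holds for every initial law that stochastically dominates some $\nu_p$ with $p>1/2$.

Two steps of the proof restrict the class of interactions. We average the distant spins only beyond distance $e^{t^2}$, far beyond the expected size of the domains, and the time $t_0$ of Theorem \ref{thm:response} is not explicit. Reaching power laws by this route would require polynomial estimates in both places. For interactions of finite range the averaged field is absent, and another mechanism is needed.

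\section{Proofs: response to a weak field}\label{S:proof_response}

\subsection{Toolbox}

The first two lemmas are standard estimates for spin systems (see \cite[Chapter I]{Liggett}). They hold on $\Z^d$ and on $\T_n$.

\begin{lem}\label{lem:coupling}
Let $\sigma$ and $\sigma'$ be dynamics with the same interaction $J$, and with fields $a$ and $a'$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma_s\geq\sigma'_s$, then for $t\geq s$,
\[
\sup_x\PP\big(\sigma_t(x)<\sigma'_t(x)\big)\leq e^{\|J\|_1(t-s)}\int_s^t\sup_x\E\big[(a'_u(x)-a_u(x))^+\big]\,du.
\]
\item If $a=a'$, and if $\sigma_s$ and $\sigma'_s$ differ only at $x$, then
\[
\PP\big(\sigma_t(y)\neq\sigma'_t(y)\big)\leq \Gamma_{t-s}(y-x),\qquad \Gamma_u:=\sum_{j\geq0}\frac{u^j}{j!}J^{*j},
\]
and $\|\Gamma_u\|_1\leq e^{\|J\|_1u}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta(t)$ be the left-hand side in (i). The event $\{\sigma_t(x)<\sigma'_t(x)\}$ requires an atom $(u,z)$ of $\pi_x$, with $s<u\leq t$, such that $z$ is above the threshold of $\sigma$ and below that of $\sigma'$. Taking the mean number of such atoms, we get
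\[
\Delta(t)\leq\int_s^t\Big(\|J\|_1\Delta(u)+\tfrac12\sup_x\E\big[(a'_u(x)-a_u(x))^+\big]\Big)du,
\]
and Gr\"onwall's lemma gives (i). In (ii), the same count shows that $\Delta_t(y)=\PP(\sigma_t(y)\neq\sigma'_t(y))$ satisfies $\Delta_t\leq\ind_{\{x\}}+\int_s^tJ*\Delta_u\,du$, which we iterate.
\end{proof}

We record three consequences. First, the dynamics is monotone in the field and in the initial configuration.

Second, start from $\nu_p$ with $p\geq1/2$, in a nonnegative uniform field. Then $\sigma$ dominates the dynamics $\sigma'$ with $p=1/2$ and zero field, which has mean zero. Hence $m(t):=\E[\sigma_t(0)]=2\PP(\sigma_t(0)\neq\sigma'_t(0))$. A disagreement persists until the next update, so that
\begin{equation}\label{eq:decay}
m(t)\geq e^{-(t-s)}m(s)\geq0,\qquad s\leq t.
\end{equation}

Third, in a uniform field, the function $P_{s,t}g$ computed on $\T_n$ differs from the one computed on $\Z^d$ by $o(1)$ as $n\to\infty$, uniformly in the periodic configuration and on bounded time intervals. For a finite range, this is the finite speed of propagation. The general case follows from Lemma \ref{lem:coupling}(i), because the couplings beyond distance $r$ form a field bounded by $T_J(r)$. We call this the \emph{torus approximation}.

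\begin{lem}\label{lem:variance}
For the dynamics started from $\nu_p$ in a uniform field, and for summable $w\geq0$,
\[
\Var\Big(\sum_yw(y)\sigma_t(y)\Big)\leq(1+4t)\,e^{2\|J\|_1t}\,\|w\|_2^2.
\]
\end{lem}

\begin{proof}
Let $F(\sigma)=\sum_yw(y)\sigma(y)$ and $F_s=P_{s,t}F$. Lemma \ref{lem:coupling}(ii) gives $|\nabla_xF_s|\leq2(\Gamma_t*w)(x)$. By Young's inequality,
\[
\sum_x\|\nabla_xF_s\|_\infty^2\leq Q:=4e^{2\|J\|_1t}\|w\|_2^2.
\]
The Efron--Stein inequality gives $\Var F_0(\sigma_0)\leq Q/4$. Each spin flips at rate at most one, so the martingale $(F_s(\sigma_s))_{s\leq t}$ has mean quadratic variation at most $tQ$.
\end{proof}

\subsection{A bounded response implies a law of large numbers}

Consider the dynamics on $\T_n$ started from $\nu_p$ in a uniform field. Define its \emph{total response} at time $t$ by
\begin{equation}\label{eq:def_S}
S(t)=\rho(0,t)+\int_0^t\rho(s,t)\,ds,\qquad \rho(s,t)=\sum_x\E\big[\nabla_xP_{s,t}g(\sigma_s)\big].
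\end{equation}
By monotonicity, $\nabla_xP_{s,t}g$ is twice the probability that two copies which differ only at $x$ at time $s$ differ at $0$ at time $t$. As for \eqref{eq:decay}, we deduce that $0\leq\rho(s,t-u)\leq e^u\rho(s,t)$ for $s\leq t-u$. Therefore
\begin{equation}\label{eq:S_back}
S(t-u)\leq e^uS(t),\qquad 0\leq u\leq t.
\end{equation}

\begin{prop}\label{prop:averaging}
There is a universal constant $C$ with the following property. If $w\geq0$, $\|w\|_1\leq1$ and $\|w\|_\infty\leq\delta<1$, then $W=\sum_yw(y)\sigma_t(y)$ satisfies
\[
\E\big|W-\E W\big|\leq\frac{C\,(1+S(t))}{\log(1/\delta)}.
\]
\end{prop}

\begin{proof}
\textit{Step 1 - Independent cells.}
The integral over $\theta\in(0,1)$ of $\sum_{j\geq0}\rho(\theta+j,t)\ind_{\{\theta+j<t\}}$ equals $\int_0^t\rho(s,t)\,ds$. For a suitable $\theta$, we thus obtain a grid $0=u_0<u_1<\dots<u_{\ell+1}=t$ with steps at most $1$ and
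\[
\sum_{j=0}^{\ell}\rho(u_j,t)\leq S(t).
\]
For $i=(x,j)$ with $0\leq j\leq\ell$, let $\omega_i$ be the restriction of $\pi_x$ to the times $(u_j,u_{j+1}]$, together with $\sigma_0(x)$ if $j=0$. These finitely many variables are independent and determine $W$.

Let $W_i^\pm$ be the value of $W$ when the spin at $x$ is set to $\pm1$ at time $u_j$ and held there until time $u_{j+1}$. The variables $W_i^\pm$ do not depend on $\omega_i$, and $W_i^-\leq W\leq W_i^+$. Define $\widetilde W_i^\pm$ in the same way, except that the spin is set but not held. Then $\widetilde W_i^+\geq\widetilde W_i^-$. Moreover, $\widetilde W_i^\pm=W_i^\pm$ if $\omega_i$ has no atom. This event is independent of $W_i^\pm$ and has probability at least $1/e$. With $g_y(\sigma)=\sigma(y)$, it follows that
\[
\E[W_i^+-W_i^-]\leq e\,\E[\widetilde W_i^+-\widetilde W_i^-]=e\sum_yw(y)\,\E\big[\nabla_xP_{u_j,t}g_y(\sigma_{u_j})\big].
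\]
By translation invariance, the last expectation sums to $\rho(u_j,t)$, over $x$ as well as over $y$. Writing $S=eS(t)$, we get
\begin{equation}\label{eq:infl}
\sum_i\E[W_i^+-W_i^-]\leq S,\qquad \max_i\E[W_i^+-W_i^-]\leq S\delta.
\end{equation}

\textit{Step 2 - Level sets.}
For $b\in[-1,1]$, let $q(b)=\PP(W\geq b)$. The influence of $\omega_i$ on $\{W\geq b\}$, in the sense of Theorem \ref{thm:bkkkl}, is at most $I_i(b):=\PP(W_i^-<b\leq W_i^+)$. By \eqref{eq:infl} and Markov's inequality,
\[
\int_{-1}^1\sum_iI_i(b)\,db\leq S,\qquad \max_iI_i(b)\leq S\sqrt\delta+\PP\big(|W-b|\leq\sqrt\delta\big).
\]
Hence $\int_{-1}^1\max_iI_i(b)\,db\leq2(S+1)\sqrt\delta$, and the set where $\max_iI_i(b)>\delta^{1/4}$ has measure at most $2(S+1)\delta^{1/4}$. Outside this set, Theorem \ref{thm:bkkkl} gives
\[
q(b)(1-q(b))\leq\frac{4\sum_iI_i(b)}{c\log(1/\delta)}.
\]
If $W'$ is an independent copy of $W$, then
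\[
\E|W-\E W|\leq\E|W-W'|=2\int_{-1}^1q(1-q)\,db\leq(S+1)\delta^{1/4}+\frac{8S}{c\log(1/\delta)}.
\]
We conclude with $\delta^{1/4}\leq4/\log(1/\delta)$.
\end{proof}

\subsection{Relaxation to the set of Gibbs measures}

We need a version of Holley's theorem \cite{Holley} that is uniform in the initial law. We take the sides of the tori to be factorials, so that they are eventually divisible by any given integer.

\begin{prop}\label{prop:holley}
Let $J$ be an interaction and $h\geq0$. Let $n_k\to\infty$ be factorials and let $\tau_k\to\infty$. Run the dynamics on $\T_{n_k}$ with interaction $J$ and field $h$, from a translation-invariant law that may depend on $k$. Then every weak limit point of its law at time $\tau_k$ is a translation-invariant Gibbs measure for $(J,h)$.
\end{prop}

\begin{proof}
Write $n=n_k$ and $N=n^d$. Let $\mu_n$ be the Gibbs measure on $\T_n$, $\zeta=\zeta_s$ the law at time $s$ and $f=d\zeta/d\mu_n$. The relative entropy $\mathcal H(s)=\mu_n[f\log f]$ is at most $C_0N$, where $C_0$ depends only on $(J,h)$. For $B\subset\T_n$, let $\Ent_B$ and $\Cov_B$ be the entropy functional and the covariance under $\mu_n$, conditionally on the spins outside $B$. By Jensen's inequality, for $s>0$,
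\[
-\mathcal H'(s)=\sum_x\mu_n\big[\Cov_x(f,\log f)\big]\geq\sum_x\mu_n[\Ent_xf].
\]

Fix $r$ and, for large $k$, partition $\T_n$ into cubes $B$ of side $r$. The conditional law in $B$ has a density with respect to the uniform measure that is bounded above and below in terms of $(r,J,h)$. The tensorization of entropy for the uniform measure and the perturbation argument of \cite{HS} give $\mu_n[\Ent_Bf]\leq C_r\sum_{x\in B}\mu_n[\Ent_xf]$, with $C_r$ independent of $n$. Therefore
\begin{equation}\label{eq:blocks}
-C_r\mathcal H'(s)\geq\sum_B\mu_n[\Ent_Bf]=\sum_B\zeta\Big[\log\frac{\zeta(\sigma_B\mid\sigma_{B^c})}{\mu_n(\sigma_B\mid\sigma_{B^c})}\Big].
\end{equation}
Since conditioning decreases Shannon entropy,
\[
\sum_B\zeta\big[\log\zeta(\sigma_B\mid\sigma_{B^c})\big]\geq\zeta\big[\log\zeta(\sigma)\big].
\]
The couplings between distinct cubes sum to at most $N\eps_r/2$, where
\[
\eps_r=r^{-d}\sum_{x\in\{1,\dots,r\}^d}\ \sum_{y\in\Z^d\setminus\{1,\dots,r\}^d}J(x-y)\xrightarrow[r\to\infty]{}0.
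\]
By comparison with the measure in which these couplings are deleted, $\sum_B\log\mu_n(\sigma_B\mid\sigma_{B^c})$ and $\log\mu_n(\sigma)$ differ by at most $3N\eps_r$. Thus \eqref{eq:blocks} yields $\mathcal H\leq-C_r\mathcal H'+3N\eps_r$. We integrate over $[0,\tau_k]$ and use that $\mathcal H$ is nonincreasing:
\[
\mathcal H(\tau_k)/N\leq C_rC_0/\tau_k+3\eps_r.
\]
As $r$ is arbitrary, $\mathcal H(\tau_k)/N\to0$.

The ratio $\mathcal H/N$ is the energy per site, minus the entropy per site, plus $N^{-1}\log Z_n$, where $Z_n$ is the partition function. Along a weakly convergent subsequence, the energy per site converges because $J$ is summable, and $N^{-1}\log Z_n$ converges to the pressure. By subadditivity and translation invariance, the entropy per site is at most that of the marginal on a cube of side $r$. Its upper limit is thus at most the specific entropy of the limit measure. This measure therefore attains the pressure, and it is Gibbs by Theorem \ref{thm:classical}(vi).
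\end{proof}

\subsection{Proof of Theorem \ref{thm:response}}\label{S:proof_thm_response}

Suppose that \eqref{eq:response} fails for a sequence $(J_k,t_k,h_{1,k},h_{2,k})$ with $t_k\to\infty$. Then $h_{1,k}>0$ by \eqref{eq:decay}. We extract subsequences without changing notation. We may assume that $h_{2,k}\to h\in[0,\Lambda]$ and that $J_k\to J$ pointwise. The limit $J$ belongs to $\mathcal C_\Lambda$ and satisfies $J\geq J_0$, but the convergence need not hold in $\ell^1$.

\medskip
\textit{Step 1 - A process with bounded response.}
Let $b_k(s)$ be equal to $h_{1,k}$ for $s\leq t_k/2$ and to $h_{2,k}$ afterwards. For $\lambda\in[0,1]$, run the dynamics on $\T_{n_k}$ with interaction $J_k$ and field $\lambda b_k$, from $\nu_{\varphi(\lambda h_{1,k})}$. Let $F_k(\lambda)$ be its magnetization at time $t_k$. The function $F_k$ is smooth and nondecreasing, and $F_k(0)=0$. By the torus approximation, we can choose a factorial $n_k\geq k$, larger than twice the range of $J_k$, such that
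\begin{equation}\label{eq:absurd}
F_k(1)<\min\big\{Ah_{1,k},\ (1-\eps)M_{J_0}(h_{2,k})\big\}.
\end{equation}
By the mean value theorem, we can choose
\begin{itemize}
\item $\lambda_k\in[1-\eps/2,1]$ with $F_k'(\lambda_k)\leq2F_k(1)/\eps$, if $h>0$;
\item $\lambda_k\in[0,1]$ with $F_k'(\lambda_k)=F_k(1)$, if $h=0$.
\end{itemize}
We may assume that $\lambda_kh_{2,k}\to h'$. From now on, $\sigma^k$ is the process with $\lambda=\lambda_k$. We denote by $m_k(s)$ its magnetization, and by $P^k$, $\rho_k$, $S_k$ the associated objects in \eqref{eq:def_S}. Let $U^k_s=J_k*\sigma^k_s+\lambda_kb_k(s)$. Differentiating the initial law and the generator, we obtain from Duhamel's formula
\begin{multline}\label{eq:duhamel}
F_k'(\lambda_k)=h_{1,k}\,\varphi'(\lambda_kh_{1,k})\,\rho_k(0,t_k)\\
+\int_0^{t_k}b_k(s)\sum_x\E\big[\varphi'(U^k_s(x))\,\nabla_xP^k_{s,t_k}g(\sigma^k_s)\big]\,ds.
\end{multline}
All terms are nonnegative, $b_k\geq h_{1,k}$ and $|U^k_s|\leq2\Lambda$. With \eqref{eq:absurd}, this gives
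\begin{equation}\label{eq:S_bounded}
S_k(t_k)\leq\frac{F_k'(\lambda_k)}{h_{1,k}\,\varphi'(2\Lambda)}\leq S_*:=\frac{2A}{\eps\,\varphi'(2\Lambda)}.
\end{equation}

\medskip
\textit{Step 2 - Comparison with the limit interaction.}
Let $w_k$ and $v_k$ be the positive and negative parts of $J_k-J\ind_{\{|x|<n_k/2\}}$. By dominated convergence, $\|v_k\|_1\to0$. Moreover $\|w_k\|_1\leq\Lambda$, and $\|w_k\|_\infty\to0$ because $w_k(x)\leq\Lambda|x|^{-d}$. We view $\sigma^k$ as a dynamics with interaction $J$ and field
\[
a^k_s=\lambda_kb_k(s)+w_k*\sigma^k_{s-}-v_k*\sigma^k_{s-}.
\]
Fix $\tau>0$. By \eqref{eq:S_back} and \eqref{eq:S_bounded}, $S_k(s)\leq e^\tau S_*$ for $s\in[t_k-\tau,t_k]$. Proposition \ref{prop:averaging}, applied to the translates of $w_k/\Lambda$, then shows that
\begin{equation}\label{eq:field}
\sup_{s\in[t_k-\tau,t_k]}\ \sup_x\ \E\big|a^k_s(x)-h'-\|w_k\|_1m_k(s)\big|\xrightarrow[k\to\infty]{}0.
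\end{equation}

Let $\eta^k$ start from $\sigma^k_{t_k-\tau}$ at time $t_k-\tau$, and evolve on $\T_{n_k}$ with interaction $J$ and field $h'$. Since $m_k\geq0$, \eqref{eq:field} and Lemma \ref{lem:coupling}(i) give
\begin{equation}\label{eq:one_side}
\sup_x\PP\big(\sigma^k_{t_k}(x)<\eta^k_{t_k}(x)\big)\longrightarrow0.
\end{equation}
If $h=0$, then $m_k(s)\leq e^\tau Ah_{1,k}\to0$ on $[t_k-\tau,t_k]$, by \eqref{eq:decay} and \eqref{eq:absurd}. In this case the lemma applies in both directions, and
\begin{equation}\label{eq:two_sides}
\sup_x\PP\big(\sigma^k_{t_k}(x)\neq\eta^k_{t_k}(x)\big)\longrightarrow0.
\end{equation}
These limits hold for each fixed $\tau$. They therefore hold with $\tau=\tau_k$, for some sequence $\tau_k\to\infty$. By Proposition \ref{prop:holley}, we may assume that the law of $\eta^k_{t_k}$ converges to a translation-invariant Gibbs measure $\mu$ for $(J,h')$.

\medskip
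\textit{Step 3 - The case $h>0$.}
Here $h'\geq(1-\eps/2)h>0$, so that $\mu=\mu^+_{J,h'}$. By \eqref{eq:one_side} and Theorem \ref{thm:classical}(i) and (iii),
\[
\liminf_kF_k(1)\geq\liminf_km_k(t_k)\geq M_J(h')\geq M_{J_0}(h')\geq(1-\eps/2)M_{J_0}(h).
\]
Since $M_{J_0}(h_{2,k})\to M_{J_0}(h)>0$, this contradicts \eqref{eq:absurd}.

\medskip
\textit{Step 4 - The case $h=0$: the limit model has a single phase.}
By \eqref{eq:two_sides}, the law of $\sigma^k_{t_k}$ converges to $\mu$. We apply Proposition \ref{prop:averaging} with $w$ uniform on $B_r$. As $m_k(t_k)\to0$, we get
\[
\mu\Big[\,\Big|\frac1{|B_r|}\sum_{x\in B_r}\sigma(x)\Big|\,\Big]\leq\frac{C(1+S_*)}{\log|B_r|}.
\]
By Theorem \ref{thm:raoufi}, $\mu$ is a mixture of the plus and minus phases, so the left-hand side is at least $m^*(J)$. Letting $r\to\infty$ gives $m^*(J)=0$. Thus $\mu$ is the unique Gibbs measure for $(J,0)$. Step 2 applies equally with $t_k-u$ in place of $t_k$, and hence the law of $\sigma^k_{t_k-u}$ converges to $\mu$ for each $u\geq0$.

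We also have $m^*(J_0)=0$, and so $M_{J_0}(h_{2,k})\leq\chi(J_0)h_{2,k}\leq\chi(J)h_{2,k}$. Since $F_k'(\lambda_k)=F_k(1)$, \eqref{eq:absurd} gives
\begin{equation}\label{eq:too_small}
\limsup_k\frac{F_k'(\lambda_k)}{h_{2,k}}\leq\min\{A,(1-\eps)\chi(J)\}<\chi(J).
\end{equation}
The last inequality holds whether $\chi(J)$ is finite or not.

\medskip
\textit{Step 5 - The case $h=0$: linear response.}
Let $(P_u)$ be the semigroup on $\Z^d$ with interaction $J$ and zero field, and let $\mathcal L$ be its generator. Fix $x\in\Z^d$ and $u>0$, and put $s_k=t_k-u$. We claim that
\begin{equation}\label{eq:integrand}
\E\big[\varphi'(U^k_{s_k}(x))\,\nabla_xP^k_{s_k,t_k}g(\sigma^k_{s_k})\big]\xrightarrow[k\to\infty]{}\mu\big[\varphi'((J*\sigma)(x))\,\nabla_xP_ug\big].
\end{equation}
Let $\widetilde\sigma^k$ be the copy of $\sigma^k$ whose spin at $x$ is reversed at time $s_k$. The gradient on the left is the conditional mean of $|\widetilde\sigma^k_{t_k}(0)-\sigma^k_{t_k}(0)|$ given $\sigma^k_{s_k}$. By Lemma \ref{lem:coupling}(ii), for $s\in[s_k,t_k]$ and every $y$,
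\[
\E\big|\big(w_k*(\widetilde\sigma^k_s-\sigma^k_s)\big)(y)\big|\leq2\|w_k\|_\infty e^{\Lambda u}\longrightarrow0.
\]
Together with \eqref{eq:field}, this shows that both copies, viewed as dynamics with interaction $J$, have fields that tend to $0$ in $L^1$, uniformly in space and on $[s_k,t_k]$. By Lemma \ref{lem:coupling}(i) and the torus approximation, we may replace $P^k_{s_k,t_k}$ by $P_u$ in \eqref{eq:integrand}, at a vanishing cost. We may likewise replace $U^k_{s_k}$ by $J*\sigma^k_{s_k}$. What remains is the mean of a fixed continuous function of $\sigma^k_{s_k}$, and Step 4 proves the claim.

The Dirichlet form of the dynamics is
\[
-\mu[G\,\mathcal LF]=\sum_y\mu\big[(\varphi(1-\varphi))((J*\sigma)(y))\,\nabla_yF\,\nabla_yG\big].
\]
We take $G(\sigma)=\sigma(x)$ and $F=P_ug$. Since $\varphi'=2\varphi(1-\varphi)$, the limit in \eqref{eq:integrand} equals $-\frac d{du}\mu[\sigma(x)P_ug]$. As $P_ug\to0$ uniformly by Theorem \ref{thm:classical}(v), its integral over $u>0$ is $\mu[\sigma(x)\sigma(0)]$. We now keep only the times $s>t_k/2$ in \eqref{eq:duhamel} and apply Fatou's lemma:
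\[
\liminf_k\frac{F_k'(\lambda_k)}{h_{2,k}}\geq\sum_x\mu[\sigma(x)\sigma(0)]=\chi(J).
\]
This contradicts \eqref{eq:too_small}.\qed

\section{Proofs: large time behavior}\label{S:proof_time}

\subsection{Toolbox}

For a function $m$ on $\mathbb R_+$, we write
\[
m_1(t)=\inf_{[0,t]}m,\qquad m_2(t)=\inf_{[t/2,t]}m.
\]

\begin{lem}\label{lem:minimum}
Let $m:\mathbb R_+\to(0,1]$ be continuous with $m(t)\geq m(0)e^{-t}$, and let $u,\gamma>0$. Assume that for every $G>0$ and all sufficiently large $t$,
\begin{equation}\label{eq:feedback}
m(t)\geq\min\big\{Gm_1(t),\ (1+\gamma)m_2(t),\ u\big\}-e^{-2t}.
\end{equation}
Then $\liminf_{t\to\infty}m(t)\geq u$.
\end{lem}

\begin{proof}
Take $G=1+\gamma$. Choose $t_*$ such that \eqref{eq:feedback} and $e^{-2t}\leq\gamma m(t)/2$ hold for $t\geq t_*$. For these $t$,
\[
(1+\gamma/2)m(t)\geq\min\{(1+\gamma)m_1(t),u\}.
\]
Suppose that $m$ reaches a level below both $m_1(t_*)$ and $u/(1+\gamma)$. At the first time $t$ at which it reaches this level, $t>t_*$ and $m_1(t)=m(t)$, which contradicts the last display. Hence $\inf m>0$.

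Now take $G=u/\inf m$. The lower limit $\ell$ of $m$ is also that of $m_2$, and \eqref{eq:feedback} gives $\ell\geq\min\{(1+\gamma)\ell,u\}$. Since $\ell>0$, this forces $\ell\geq u$.
\end{proof}

\begin{lem}\label{lem:concave}
Let $f:(0,\infty)\to[0,1]$ be concave and real analytic, and let $b>0$ satisfy $f(b)\geq b$. Then $f(u)>u$ for all $u\in(0,b)$.
\end{lem}

\begin{proof}
The ratio $f(u)/u$ is nonincreasing. If $f(u)\leq u$ for some $u<b$, then $f$ is the identity on $[u,b]$. By analyticity it is the identity on $(0,\infty)$, which contradicts $f\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{S:proof_main}

\textit{Step 1 - Choice of $\Phi$.}
For $r\geq2$, let $\mathcal D_r$ be the set of interactions that are supported in $B_r$, have $\ell^1$ norm at most $r$, and whose values are integer multiples of $r^{-d-2}$. This set is finite. With $t_0$ as in Theorem \ref{thm:response}, choose an increasing sequence $(t_r)_{r\geq2}$ such that
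\[
t_r\geq r,\qquad t_r\geq t_0(J_0,r,r^2,1/r)\quad\text{for all }J_0\in\mathcal D_r,
\]
and define $\Phi(r)=\lceil\exp(t_{r+1}^2)\rceil$.

Let $J$ satisfy Hypothesis \ref{hyp:slow}, and fix $\Lambda$ such that $J\in\mathcal C_\Lambda$. If $m^*(J)=0$, the conclusion follows from Theorem \ref{thm:classical}(ii) and (v). We thus assume that $m^*:=m^*(J)>0$, and we fix $u\in(0,m^*)$.

\medskip
\textit{Step 2 - An equilibrium estimate.}
By \eqref{eq:slow}, $T_J(2r)/T_J(r)\to1$, and hence $rT_J(r)\to\infty$. Let $J_r$ be obtained by rounding $J\ind_{B_r}$ down to multiples of $r^{-d-2}$. Then $J_r\in\mathcal D_r$ for large $r$, and $\kappa_r:=\|J-J_r\|_1=T_J(r)+O(r^{-2})$. Put $T_r=T_J(\Phi(r))$. Using \eqref{eq:slow} again,
\begin{equation}\label{eq:tails}
T_r\leq\kappa_r,\qquad T_r/\kappa_r\longrightarrow1,\qquad r^2T_r\longrightarrow\infty.
\end{equation}

Let $f_r(z)=M_{J_r}(\kappa_rz)$. By Lemma \ref{lem:meanfield}, $f_r(m^*)\geq m^*$. By Theorem \ref{thm:classical}(iv), the $f_r$ are holomorphic with nonnegative real part on $\{\operatorname{Re}z>0\}$. Since $f_r(1)\in[0,1]$, they are locally uniformly bounded there. By Montel's theorem, every subsequence has a further subsequence converging to a holomorphic function, and this function satisfies the assumptions of Lemma \ref{lem:concave} with $b=m^*$. Consequently, there is $\gamma>0$ such that $f_r(u)\geq(1+2\gamma)u$ for large $r$.

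The function $f_r$ is nonnegative, nondecreasing and concave on $[0,\infty)$. With \eqref{eq:tails}, we get for large $r$ and all $v\geq0$
\begin{align}
\Big(1-\frac1r\Big)M_{J_r}(T_rv)&\geq\Big(1-\frac1r\Big)\frac{T_r}{\kappa_r}\,\frac{f_r(u)}u\,\min\{v,u\}\notag\\
&\geq(1+\gamma)\min\{v,u\}.\label{eq:gain}
\end{align}

\medskip
\textit{Step 3 - Averaging the distant spins.}
Let $\sigma$ be the dynamics of the theorem and $m(t)=\E[\sigma_t(0)]$. The function $m$ is continuous, and $m(t)\geq(2p-1)e^{-t}$ by \eqref{eq:decay}. Let $t$ be large and let $r$ satisfy $t_r\leq t<t_{r+1}$. Put $R=\Phi(r)\geq e^{t^2}$ and
\[
J'=J\ind_{B_R},\qquad J''=J-J',\qquad h_1=T_rm_1(t),\qquad h_2=T_rm_2(t).
\]
As $T_r\leq1$, we have $h_2\leq1$ and $h_1\leq m(0)=2p-1$. Hence $\varphi(h_1)\leq p$.

The process $\sigma$ is a dynamics with interaction $J'$ and field $a_s=J''*\sigma_{s-}$. The mean of $a_s(x)$ is $T_rm(s)$. It is at least $h_1$ on $[0,t/2]$ and at least $h_2$ on $[t/2,t]$. Since $\|J''\|_2^2\leq\|J''\|_1\|J''\|_\infty\leq\Lambda^2R^{-d}$, Lemma \ref{lem:variance} gives
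\[
\E\big|a_s(x)-T_rm(s)\big|\leq\Lambda\sqrt{1+4t}\;e^{\Lambda t-dt^2/2},\qquad s\leq t.
\]
We compare $\sigma$ with the process of Definition \ref{def:reference} for the interaction $J'$, coupling the initial spins monotonically. Lemma \ref{lem:coupling}(i) yields, for large $t$,
\begin{align*}
m(t)&\geq\mathfrak m_{J'}(t;h_1,h_2)-2\Lambda t\sqrt{1+4t}\;e^{2\Lambda t-dt^2/2}\\
&\geq\mathfrak m_{J'}(t;h_1,h_2)-e^{-2t}.
\end{align*}

\medskip
\textit{Step 4 - Conclusion.}
The interaction $J'$ has finite range, dominates $J_r$, and belongs to $\mathcal C_r$ once $r\geq\Lambda$. Since $t\geq t_r$, Theorem \ref{thm:response} and \eqref{eq:gain} give
\[
m(t)\geq\min\big\{r^2T_r\,m_1(t),\ (1+\gamma)m_2(t),\ u\big\}-e^{-2t}.
\]
As $r^2T_r\to\infty$, Lemma \ref{lem:minimum} applies. Letting $u\uparrow m^*$, we get $\liminf_{t\to\infty}m(t)\geq m^*$.

The dynamics $\sigma^+$ started from the all-plus configuration dominates $\sigma$, and it converges in law to $\mu^+_{J,0}$. For every $x$,
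\[
2\,\PP\big(\sigma_t(x)\neq\sigma^+_t(x)\big)=\E[\sigma^+_t(0)]-m(t)\xrightarrow[t\to\infty]{}0.
\]
Therefore $\sigma_t$ has the same limit in law.\qed

\subsection{Proof of Theorem \ref{thm:sw}}\label{S:proof_sw}

Let $\ell=\limsup_{t\to\infty}m(t)$ and $\eps>0$. From some time on, the limit process is dominated by the dynamics with constant field $\kappa\ell+\eps$, restarted from the all-plus configuration. Hence $\ell\leq M_J(\kappa\ell+\eps)$, and so $\ell\leq M_J(\kappa\ell)$. Since $M_J$ is continuous and $M_J(\kappa)\leq1$, equation \eqref{eq:mplus} has a solution in $[\ell,1]$. Thus $\ell\leq m_+$. As $m\geq0$, this settles the case $m_+=0$.

Suppose that $m_+>0$ and fix $u\in(0,m_+)$. Lemma \ref{lem:concave} gives $M_J(\kappa u)>u$. Choose $\eps,\gamma>0$ such that $(1-\eps)M_J(\kappa u)\geq(1+\gamma)u$. Put
\[
h_1=\min\{\kappa,1\}\,m_1(t),\qquad h_2=\kappa m_2(t).
\]
Then $\varphi(h_1)\leq p$, and $m(t)\geq\mathfrak m_J(t;h_1,h_2)$ by monotonicity. We apply Theorem \ref{thm:response} with $J_0=J$ and with $\Lambda\geq\kappa$ such that $J\in\mathcal C_\Lambda$. By concavity of $M_J$, for every $A\geq1$ and all large $t$,
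\[
m(t)\geq\min\big\{A\min\{\kappa,1\}\,m_1(t),\ (1+\gamma)m_2(t),\ u\big\}.
\]
By \eqref{eq:decay} and Lemma \ref{lem:minimum}, $\liminf_{t\to\infty}m(t)\geq u$. We let $u\uparrow m_+$. The last assertion of the theorem follows from Proposition \ref{prop:lln}.\qed

\section{Proofs: large population limit}\label{S:proof_lln}

We prove Proposition \ref{prop:lln}. We drive the network and its limit by the same Poisson measures, as is done for Hawkes processes in \cite{DFH}, and we separate the fluctuations of the graph from those of the limit process, as in \cite{AN}.

\medskip
\textit{Step 1 - The limit equation.}
For a continuous $m:\mathbb R_+\to[0,1]$, let $\Psi m$ be the magnetization of the dynamics on $\Z^d$ with field $\kappa m$, started from $\nu_p$. It is continuous and takes values in $[0,1]$. By Lemma \ref{lem:coupling}(i),
\[
|\Psi m(t)-\Psi\widetilde m(t)|\leq2\kappa e^{\|J\|_1t}\int_0^t|m(s)-\widetilde m(s)|\,ds.
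\]
On each bounded interval, a power of $\Psi$ is thus a contraction. This gives existence and uniqueness of $m$.

\medskip
\textit{Step 2 - Coupling.}
Write $\sigma=\sigma^{(n)}$. Let $\overline\sigma$ be the dynamics on $\T_n$ with field $\kappa m(t)$ and the same initial spins. It is independent of the graph. By Lemma \ref{lem:variance} and the torus approximation,
\[
e_n(t):=\sup_{s\leq t}\E\Big|\frac1N\sum_y\overline\sigma_s(y)-m(s)\Big|\xrightarrow[n\to\infty]{}0.
\]
The probability $\Delta(t)=\PP(\sigma_t(x)\neq\overline\sigma_t(x))$ does not depend on $x$. Counting atoms as in Lemma \ref{lem:coupling}, we get
\[
\Delta(t)\leq\int_0^t\Big(\|J\|_1\Delta(s)+\frac\kappa2\big(A_1(s)+A_2(s)+e_n(t)\big)\Big)ds,
\]
where
\begin{align*}
A_1(s)&=\frac1D\,\E\sum_y\xi_{0y}\,|\sigma_s(y)-\overline\sigma_s(y)|,\\
A_2(s)&=\frac1D\,\E\Big|\sum_y\Big(\xi_{0y}-\frac DN\Big)\overline\sigma_s(y)\Big|.
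\end{align*}
Conditionally on $\overline\sigma$, the terms with $y\neq0$ in $A_2$ are independent and centered. Hence $A_2\leq D^{-1/2}+N^{-1}$. Let $\deg(0)=\sum_y\xi_{0y}$. By translation invariance and the symmetry of $\xi$,
\begin{align*}
A_1(s)&=2\,\E\Big[\frac{\deg(0)}D\,\ind_{\{\sigma_s(0)\neq\overline\sigma_s(0)\}}\Big]\\
&\leq2\Delta(s)+2\,\E\Big|\frac{\deg(0)}D-1\Big|\leq2\Delta(s)+2D^{-1/2}+2N^{-1}.
\end{align*}
Gr\"onwall's lemma gives $\Delta(t)\to0$ as $n\to\infty$. The expectation in Proposition \ref{prop:lln} is at most $2\Delta(t)+e_n(t)$.\qed

\appendix

\section{Useful results}\label{S:app}

\subsection{The Ising model}

The following facts are classical; see \cite{FV,Georgii,GHS,LY} and \cite[Chapters III and IV]{Liggett}.

\begin{thm}\label{thm:classical}
Let $J$ be an interaction and $h\geq0$.
\begin{enumerate}[label=(\roman*)]
\item \emph{(Griffiths.)} For finite $B$, $\mu^+_{J,h}[\prod_{x\in B}\sigma(x)]$ is nonnegative and nondecreasing in $J$ and $h$.
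\item If $h>0$ or $m^*(J)=0$, the Gibbs measure is unique, and the Gibbs measures on $\T_n$ converge to it.
\item \emph{(Griffiths, Hurst, Sherman.)} The function $M_J$ is continuous and concave on $[0,\infty)$, and positive on $(0,\infty)$. If $m^*(J)=0$ and $h>0$, then $M_J(h)\leq\chi(J)h$.
\item \emph{(Lee, Yang.)} The restriction of $M_J$ to $(0,\infty)$ extends holomorphically to $\{\operatorname{Re}h>0\}$, with nonnegative real part.
\item The dynamics with field $h$ started from the all-plus configuration converges in law to $\mu^+_{J,h}$. If the Gibbs measure is unique, then $P_tF\to\mu^+_{J,h}[F]$ uniformly for every local function $F$.
\item \emph{(Variational principle.)} For a translation-invariant measure, the specific entropy minus the energy per site is at most the pressure, with equality if and only if the measure is Gibbs.
\end{enumerate}
\end{thm}

For the sign in (iv), note that by the circle theorem the magnetization of a finite system is an average of terms $(1+ze^{-2h})/(1-ze^{-2h})$ with $|z|=1$.

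\begin{thm}[{\cite[Theorem 1]{Raoufi}}]\label{thm:raoufi}
For every interaction $J$ in the sense of Definition \ref{def:interaction}, each translation-invariant Gibbs measure at zero field is a convex combination of $\mu^+_{J,0}$ and of its image under $\sigma\mapsto-\sigma$.
\end{thm}

The next lemma is a mean-field bound for a part of the interaction. We include its proof, which is the interpolation argument of \cite{TH}.

\begin{lem}\label{lem:meanfield}
Let $J_0\leq J$ be interactions and $\kappa=\|J-J_0\|_1$. Then
\[
m^*(J)\leq M_{J_0}(\kappa\,m^*(J)).
\]
\end{lem}

\begin{proof}
Let $M(\theta,h)$ be the magnetization of the Gibbs measure on $\T_n$ with interaction $J_0+\theta(J-J_0)$ and field $h>0$. The inequality of \cite{GHS} reads
\[
\Cov(\sigma(0),\sigma(x)\sigma(y))\leq M\Cov(\sigma(0),\sigma(x))+M\Cov(\sigma(0),\sigma(y)).
\]
Summing against $J-J_0$ gives $\partial_\theta M\leq\kappa M\,\partial_hM$. Put $b=M(1,h)$ and
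\[
Y(\theta)=M\big(\theta,h+(1-\theta)\kappa b\big)-b.
\]
Then $Y'\leq\kappa(\partial_hM)Y$ and $Y(1)=0$, which implies $Y(0)\geq0$. In other words, $M(1,h)\leq M(0,h+\kappa M(1,h))$. We let $n\to\infty$ and then $h\downarrow0$.
\end{proof}

\subsection{Influences}

The next inequality is due to Bourgain, Kahn, Kalai, Katznelson and Linial \cite{BKKKL}. We use it in the form given in \cite[Section 2]{GJN}.

\begin{thm}\label{thm:bkkkl}
There is a universal constant $c>0$ with the following property. Let $E$ be an event determined by finitely many independent variables $(\omega_i)$, with $0<\PP(E)<1$. Define the influence of $\omega_i$ by
\[
I_i=\PP\big(0<\PP(E\mid\omega_j,\ j\neq i)<1\big).
\]
Then
\[
\sum_iI_i\geq c\,\PP(E)\big(1-\PP(E)\big)\log\frac1{\max_iI_i}.
\]
\end{thm}

\begin{thebibliography}{99}

\bibitem{AN} Z.~Agathe-Nerine. Multivariate Hawkes processes on inhomogeneous random graphs. \emph{Stochastic Process. Appl.}, 152, 2022.

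\bibitem{vdB} J.~van den Berg. Sharpness of the percolation transition in the two-dimensional contact process. \emph{Ann. Appl. Probab.}, 21, 2011.

\bibitem{Bodineau} T.~Bodineau. Translation invariant Gibbs states for the Ising model. \emph{Probab. Theory Related Fields}, 135, 2006.

\bibitem{BKKKL} J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial. The influence of variables in product spaces. \emph{Israel J. Math.}, 77, 1992.

\bibitem{BK} M.~Bramson and S.~Kalikow. Nonuniqueness in $g$-functions. \emph{Israel J. Math.}, 84, 1993.

\bibitem{Bray} A.~J. Bray. Theory of phase-ordering kinetics. \emph{Adv. Phys.}, 43, 1994.

\bibitem{CM} P.~Caputo and F.~Martinelli. Phase ordering after a deep quench: the stochastic Ising and hard core gas models on a tree. \emph{Probab. Theory Related Fields}, 136, 2006.

\bibitem{DFH} S.~Delattre, N.~Fournier, and M.~Hoffmann. Hawkes processes on large networks. \emph{Ann. Appl. Probab.}, 26, 2016.

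\bibitem{DOPT} A.~De Masi, E.~Orlandi, E.~Presutti, and L.~Triolo. Glauber evolution with Kac potentials I. \emph{Nonlinearity}, 7, 1994.

\bibitem{Dyson} F.~J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.}, 12, 1969.

\bibitem{FSS} L.~R. Fontes, R.~H. Schonmann, and V.~Sidoravicius. Stretched exponential fixation in stochastic Ising models at zero temperature. \emph{Comm. Math. Phys.}, 228, 2002.

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.

\bibitem{GS} R.~Gheissari and A.~Sly. Rapid phase ordering of Ising dynamics on $\Z^2$. arXiv:2605.08052, 2026.

\bibitem{GSS} R.~Gheissari, A.~Sly, and Y.~Sohn. Rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2505.15783, 2025.

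\bibitem{GHS} R.~B. Griffiths, C.~A. Hurst, and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.}, 11, 1970.

\bibitem{GJN} G.~R. Grimmett, S.~Janson, and J.~R. Norris. Influence in product spaces. \emph{Adv. in Appl. Probab.}, 48(A), 2016.

\bibitem{Holley} R.~Holley. Free energy in a Markovian model of a lattice spin system. \emph{Comm. Math. Phys.}, 23, 1971.

\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.}, 46, 1987.

\bibitem{LY} T.~D. Lee and C.~N. Yang. Statistical theory of equations of state and phase transitions II. \emph{Phys. Rev.}, 87, 1952.

\bibitem{LLP} D.~A. Levin, M.~J. Luczak, and Y.~Peres. Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields}, 146, 2010.

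\bibitem{LS} Z.~Li and A.~Sly. Improved rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2610.27673, 2026.

\bibitem{Liggett} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Morris} R.~Morris. Zero-temperature Glauber dynamics on $\Z^d$. \emph{Probab. Theory Related Fields}, 149, 2011.

\bibitem{NW} M.~E.~J. Newman and D.~J. Watts. Renormalization group analysis of the small-world network model. \emph{Phys. Lett. A}, 263, 1999.

\bibitem{PS} V.~Paliy and Y.~Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777, 2026.

\bibitem{Raoufi} A.~Raoufi. Translation-invariant Gibbs states of the Ising model: general setting. \emph{Ann. Probab.}, 48, 2020.

\bibitem{Russo} L.~Russo. An approximate zero-one law. \emph{Z. Wahrsch. Verw. Gebiete}, 61, 1982.

\bibitem{TH} H.~Tasaki and T.~Hara. Mean field bound and GHS inequality. \emph{J. Stat. Phys.}, 35, 1984.

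\end{thebibliography}

\end{document}
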